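\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}
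\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quasi-free states, Toeplitz determinants, error exponents]{Quasi-free states, Toeplitz determinants, and super-exponential error exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Error exponents for discriminating two translation-invariant quasi-free fermionic states are known when their symbols are bounded away from $0$ and $1$. This excludes Fermi seas, for which the best known error bound on $n$ sites of a chain is $e^{-cn\log n}$. For arbitrary measurable symbols $q,r$ on the $d$-dimensional torus, we compute the Chernoff exponent and prove that the error decays super-exponentially if and only if the Szeg\H{o} integral of $1-(q-r)^2$ diverges. With one mode per site, we show that the optimal speed is $n^{d+1}$, and for regular symbols we find the Chernoff, Hoeffding, Stein and strong converse exponents at that speed. These results answer questions of Bunth, Mar\'oti, Mosonyi and Zimbor\'as. As an application, we obtain explicit asymptotics for the fidelity and the relative entropy of two ground states of the XX chain.
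\end{abstract}

\maketitle

\section{Introduction}

Quantum hypothesis testing quantifies how well two states can be told apart. For density matrices $\rho,\sigma$, a test is an operator $0\le T\le I$. Its two error probabilities are $\Tr\rho(I-T)$ and $\Tr\sigma T$, and we denote by $\err(\rho,\sigma)$ the least possible value of their sum. This quantity obeys the universal bounds
\begin{equation}\label{chernoff}
\err(\rho,\sigma)\le \Tr\rho^s\sigma^{1-s},\qquad 0\le s\le 1,
\end{equation}
proved in \cite{A+}, and, in terms of the fidelity $F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1$,
\begin{equation}\label{FvdG}
\tfrac12F(\rho,\sigma)^2\le\err(\rho,\sigma)\le F(\rho,\sigma),
\end{equation}
see \cite{FG}. For independent copies of two distinct non-orthogonal states, the error decays exponentially and \eqref{chernoff} gives the exact rate \cite{NS}. For large blocks of correlated systems the error can be far smaller. We determine its size for free fermions.

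We first fix notation. Consider $\bbZ^d$ with $\ell$ fermionic modes per site, and let $\mu$ be the normalized Haar measure on the torus $\bbT^d\subset\bbC^d$. Let $\cP_n\subset L^2(\mu;\bbC^\ell)$ be the space of polynomials of degree at most $n-1$ in each variable, and let $N=\ell n^d$ be its dimension. A bounded $\ell\times\ell$ matrix function $w$ defines the Toeplitz matrix $\T_n(w)$ on $\cP_n$ by
\[
\langle f,\T_n(w)g\rangle=\int\langle f,wg\rangle\,d\mu ,
\]
and we write $D_n(w)=\det\T_n(w)$. For matrices and matrix functions we abbreviate $\check Q=I-Q$. The quasi-free state with covariance $0<Q<I$ on $\bbC^N$ is the density matrix
\[
\rho_Q=\det\check Q\ \bigoplus_{j=0}^N\ (Q\check Q^{-1})^{\wedge j}
\]
on the Fock space, which has dimension $2^N$. The definition extends continuously to $0\le Q\le I$. A \emph{symbol} is a measurable matrix function $q$ on $\bbT^d$ with $0\le q\le I$. Symbols parametrize the gauge-invariant, translation-invariant quasi-free states, and the restriction of such a state to a cube of side $n$ is $\rho_{\T_n(q)}$. Throughout the paper, $q,r$ are two symbols and
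\[
\rho_n=\rho_{\T_n(q)},\qquad\sigma_n=\rho_{\T_n(r)},\qquad\err_n=\err(\rho_n,\sigma_n),\qquad w_\pm=I\pm(q-r).
\]
We call the states \emph{super-exponentially distinguishable} if $n^{-d}\log\err_n\to-\infty$.

Error exponents at the speed $n^d$ were computed for $\ell=1$ by Mosonyi--Hiai--Ogawa--Fannes \cite{MHOF}, see also \cite{MO}, and recently for $d=1$ and all $\ell$ by Mar\'oti-Zareczky--Mosonyi \cite{MZM}. These results assume that
\begin{equation}\label{faithful}
\delta I\le q,r\le(1-\delta)I\quad\text{for some }\delta>0.
\end{equation}
This excludes all pure states. For $\ell=1$, the pure states are the \emph{Fermi seas}, whose symbols are indicator functions. Bunth--Mar\'oti--Mosonyi--Zimbor\'as \cite{BMMZ} discovered that the behavior changes without \eqref{faithful}: if $d=\ell=1$ and $q=0$, $r=1$ on an arc, then $\err_n\le e^{-cn\log n}$, even when all $\rho_n,\sigma_n$ are invertible. The same bound was proved in \cite{MZM} for several modes per site, for symbols which are Lipschitz and suitably orthogonal on an arc. Three problems are left open in \cite[Section V]{BMMZ}: to find the optimal speed of decay, to decide whether the speed is subject to any bound for general translation-invariant states, and to decide whether any two distinct Fermi seas are super-exponentially distinguishable.

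We solve these problems below. The main example of \cite{BMMZ}, a pair of ground states of the XX chain in different magnetic fields, illustrates the outcome. We write $S(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$ for the relative entropy, $\capa$ for logarithmic capacity, and $e^{ik}$, $|k|\le\pi$, for points of $\bbT$.

\begin{theorem}\label{thmXX}
Let $d=\ell=1$ and $0<a<b<\pi$. Let $r$ and $q$ be the indicator functions of the arcs $|k|<a$ and $|k|<b$, respectively, and let
\[
\gamma=-\log\capa\bigl(\bbT\setminus\{e^{ik}:a<|k|<b\}\bigr)>0.
\]
Then $n^{-2}\log F(\rho_n,\sigma_n)^2\to-\gamma$, the limit of $-n^{-2}\log\err_n$ exists and lies in $[\gamma/2,\gamma]$, and
\begin{equation}\label{XXentropy}
\lim_{n\to\infty}\frac{S(\rho_n\|\sigma_n)}{n^2}=\frac14\int_a^b\int_a^k\frac{\cos\theta-\cos k}{\sqrt{(\cos a-\cos\theta)(\cos a-\cos k)}}\,d\theta\,dk .
\end{equation}
\end{theorem}

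For instance, $\gamma=-\frac12\log\sin a$ if $b=\pi-a$, and the integral in \eqref{XXentropy}, with its prefactor, is asymptotic to $(b-a)^2/6$ as $b\downarrow a$.

We now describe the general results. The first one removes the assumption \eqref{faithful} from the Chernoff bound and characterizes super-exponential distinguishability. For $0<s<1$, define
\[
\psi(s)=\int\log\det\bigl(q^sr^{1-s}+\check q^s\check r^{1-s}\bigr)\,d\mu\in[-\infty,0].
\]

\begin{theorem}\label{thmSzego}
For all $d,\ell$ and all symbols $q,r$,
\begin{equation}\label{volume}
\lim_{n\to\infty}\frac{\log\Tr\rho_n^s\sigma_n^{1-s}}{n^d}=\psi(s)\quad(0<s<1),\qquad
\lim_{n\to\infty}\frac{\log\err_n}{n^d}=\inf_{0<s<1}\psi(s).
\end{equation}
The states are super-exponentially distinguishable if and only if
\begin{equation}\label{szego}
\int\log\det\bigl(I-(q-r)^2\bigr)\,d\mu=-\infty .
\end{equation}
In particular, any two distinct Fermi seas are super-exponentially distinguishable.
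\end{theorem}

Note that \eqref{szego} can also hold when $0<q,r<I$ everywhere. With one mode per site, the speed of decay is read off from two Toeplitz determinants:

\begin{theorem}\label{thmFid}
If $\ell=1$, then for all $n$,
\[
2^{-N}D_n(w_+)D_n(w_-)\le F(\rho_n,\sigma_n)^2\le2^ND_n(w_+)D_n(w_-).
\]
The lower bound holds for every $\ell$.
\end{theorem}

\begin{corollary}\label{corSpeed}
Let $\ell=1$, and exclude the trivial case in which one symbol is $0$ a.e.\ and the other is $1$ a.e.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that $\err_n\ge e^{-Cn^{d+1}}$ for all $n$.
\item If $w_+$ or $w_-$ vanishes a.e.\ on a nonempty open set, then $\err_n\le e^{-cn^{d+1}}$ for some $c>0$ and all large $n$.
\item For $d=1$, $\log\err_n=o(n^2)$ if and only if both measures $w_\pm\,d\mu$ have support $\bbT$ and are regular in the sense of Stahl--Totik \cite{ST}.
\end{enumerate}
\end{corollary}

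Thus, under the hypothesis of \cite{BMMZ}, the true speed is $n^2$. The picture is different for two modes per site:

\begin{proposition}\label{propTwo}
Let $d=1$, $\ell=2$, and consider pairs in which $q$ takes values in the rank one projections and $r=\check q$.
\begin{enumerate}[(a)]
\item For every positive sequence $(\eps_n)$, there is such a pair with $q$ real analytic, all $\rho_n,\sigma_n$ invertible, and $0<\err_n\le\eps_n$ for all $n$.
\item There is such a pair with $q$ Lipschitz and $\err_n\ge e^{-Cn\log n}$ for all $n\ge2$.
\end{enumerate}
\end{proposition}

After a Jordan--Wigner transformation, (a) shows that there is no bound on the speed for translation-invariant states on a spin chain. Part (b) shows that the speed $n\log n$ in \cite{MZM} cannot be improved under the hypotheses made there.

In the rest of this introduction, $\ell=1$, and we turn to exact exponents at the speed $n^{d+1}$. They are expressed through pluripotential theory. Let $h(z)=\sum_j\log^+|z_j|$. Denote by $\cL$ the set of plurisubharmonic (psh) functions $u$ on $\bbC^d$ with $u\le h+O(1)$, and by $\cW$ the set of functions $\phi$ on $\bbC^d$ for which $\phi-h$ extends continuously to $X=(\mathbb P^1)^d$. For $\phi\in\cW$ and compact $K\subset\bbT^d$, let
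\[
P\phi=\sup\{u\in\cL:u\le\phi\},\qquad V_K=\sup\{u\in\cL:u\le0\text{ on }K\}.
\]
In particular, $V_K\ge V_{\bbT^d}=h$. With $dd^c=\frac i\pi\partial\bar\partial$, the normalized Monge--Amp\`ere measure and energy of $u\in\cL\cap\cW$ are
\[
\MA(u)=\frac{(dd^cu)^d}{d!},\qquad\cE(u)=\frac1{(d+1)!}\sum_{j=0}^d\int(u-h)\,(dd^cu)^j\wedge(dd^ch)^{d-j}.
\]
For $d=1$, $V_K$ is the Green function with pole at $\infty$, and $2\cE(V_K)=-\log\capa K$.

\begin{definition}
A bounded function $w\ge0$ on $\bbT^d$, with $K_w=\supp(w\,d\mu)$, is \emph{regular} if $V_{K_w}\in\cW$ and the Bernstein--Markov inequality $\sup_{K_w}|f|^2\le e^{o(n)}\int|f|^2w\,d\mu$ holds uniformly in $f\in\cP_n$.
\end{definition}

For $d=1$, this means that $K_w$ is regular for the Dirichlet problem and $w\,d\mu$ is Stahl--Totik regular \cite[Theorem 3.2.3]{ST}. In any dimension, if $q$ is the indicator function of $\{\varepsilon<0\}$ for a real analytic dispersion relation $\varepsilon$ which takes both signs, then $q$ and $\check q$ are regular (Lemma~\ref{lemExamples}).

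If $V_K\in\cW$, we define for $\tau\ge0$ and $0\le s\le1$
\begin{equation}\label{geodesic}
V_{K,\tau}=P\min(V_K,h+\tau),\qquad U_{K,s}=\sup_{\tau\ge0}\bigl(V_{K,\tau}-(1-s)\tau\bigr).
\end{equation}
The second formula is the description by Darvas--Rubinstein \cite{DR} of the Mabuchi geodesic from $h$ to $V_K$. Set
\[
\Psi_{q,r}(s,t)=-2\cE\bigl(P\min(U_{K_q,s},U_{K_{\check r},t})\bigr)-2\cE\bigl(P\min(U_{K_{\check q},s},U_{K_r,t})\bigr).
\]

\begin{theorem}\label{thmRenyi}
If $q,\check q,r,\check r$ are regular, then for all $s,t\in[0,1]$,
\[
\lim_{n\to\infty}n^{-d-1}\log\Tr\rho_n^s\sigma_n^t=\Psi_{q,r}(s,t).
\]
\end{theorem}

To describe the trade-off between the two errors, let
\[
\beta_n(\eps)=\min\{\Tr\sigma_nT:\Tr\rho_n(I-T)\le\eps\},\qquad p_n(\eps)=\max\{\Tr\rho_nT:\Tr\sigma_nT\le\eps\},
\]
where $T$ runs over tests. The next theorem gives the Chernoff, Hoeffding and strong converse exponents, in this order.

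\begin{theorem}\label{thmExp}
If $q,\check q,r,\check r$ are regular, then for every $\alpha>0$,
\begin{align}
\lim_{n\to\infty}n^{-d-1}\log\err_n&=\min_{0\le s\le1}\Psi_{q,r}(s,1-s),\label{expC}\\
\lim_{n\to\infty}n^{-d-1}\log\beta_n\bigl(e^{-\alpha n^{d+1}}\bigr)&=\inf_{0\le s<1}\frac{s\alpha+\Psi_{q,r}(s,1-s)}{1-s},\label{expH}\\
\lim_{n\to\infty}n^{-d-1}\log p_n\bigl(e^{-\alpha n^{d+1}}\bigr)&=\min_{0\le t\le1}\Bigl(\Psi_{q,\check r}(1,t)+t\bigl(2\cE(V_{K_r})+2\cE(V_{K_{\check r}})-\alpha\bigr)\Bigr).\label{expS}
\end{align}
\end{theorem}

The Stein exponent needs regularity of the second state only. Define the measure
\[
\eta_K=2\int_0^\infty\MA(V_{K,\tau})\big|_{\bbT^d\setminus K}\,d\tau ;
\]
we will see that it has a bounded density with respect to $\mu$ if $K=K_w$ with $w$ regular.

\begin{theorem}\label{thmStein}
If $r,\check r$ are regular and $q$ is any symbol, then for every $0<\eps<1$,
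\begin{equation}\label{stein}
-\lim_{n\to\infty}\frac{\log\beta_n(\eps)}{n^{d+1}}=\lim_{n\to\infty}\frac{S(\rho_n\|\sigma_n)}{n^{d+1}}=\int q\,d\eta_{K_r}+\int\check q\,d\eta_{K_{\check r}}.
\end{equation}
\end{theorem}

This exponent is not in general a derivative of $\Psi_{q,r}$. For example, if $q=1/2$ and $r$ is the indicator function of an arc, then $\Psi_{q,r}=0$ while \eqref{stein} is positive. We do not treat exact exponents for $\ell\ge2$ or for irregular symbols, and the Chernoff exponent in Theorem~\ref{thmXX} is obtained only in the variational form \eqref{expC}.

The difficulty in all these results is that $\T_n(q)$ and $\T_n(r)$ do not commute. Their commutator is negligible under \eqref{faithful}, but it is much larger than the small eigenvalues which govern the general case. We write $\Tr\rho_n^s\sigma_n^t$ as the determinant of a block matrix whose real part is block diagonal and, for $\ell=1$, dominates its imaginary part. This reduces the problem to determinants of sums of positive matrices. To pass from R\'enyi quantities to error exponents, one usually assumes that the limit is differentiable \cite{HMO,MO}. That can fail at the speed $n^{d+1}$, and we use a variance bound at finite $n$ instead.

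The potential theory that we use has a long history. Toeplitz determinants and eigenvalues for an arc were studied by Widom \cite{Wid} and Slepian \cite{Sle}, and Eisler--Peschel \cite{EP} used Slepian's results to describe the logarithm of the density matrix of a single XX ground state. We rely on the determinant asymptotics of Berman--Boucksom \cite{BB}. The principle that geodesics and sums of Hilbert norms correspond to Mabuchi geodesics and envelopes of minima is known from work of Berndtsson \cite{Bern}, Darvas--Lu--Rubinstein \cite{DLR} and Finski \cite{Fin2}, and Finski \cite{Fin1} applied Mabuchi geometry to exponentially small eigenvalues of Toeplitz operators. We include a short proof of the case that we need.

Section~\ref{secDet} contains the matrix inequalities and the proof of Theorem~\ref{thmFid}. In Section~\ref{secSzego} we prove Theorem~\ref{thmSzego} and the results on the speed of decay. Section~\ref{secReg} concerns regular symbols and proves Theorem~\ref{thmRenyi}, and Section~\ref{secExp} derives the error exponents. Theorem~\ref{thmXX} is proved in Section~\ref{secXX}.

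\section{Quasi-free states and Toeplitz determinants}\label{secDet}

In this section we compare overlaps of quasi-free states with determinants of positive matrices. For $A\ge0$, we write $\|x\|_A^2=\langle x,Ax\rangle$ and $A^0=I$. The map $Y\mapsto\bigoplus_jY^{\wedge j}$ is multiplicative, and $\Tr\bigoplus_jY^{\wedge j}=\det(I+Y)$. Hence, as is well known,
\begin{equation}\label{overlap}
\Tr\rho_Q^s\rho_R^t=\det\bigl(Q^sR^t+\check Q^s\check R^t\bigr).
\end{equation}
This holds for all real $s,t$ if $0<Q,R<I$, and by continuity for $s,t\ge0$ if $0\le Q,R\le I$.

\begin{lemma}\label{lemBlock}
For $0\le Q,R\le I$ on $\bbC^N$, let $W_+=Q+\check R$, $W_-=\check Q+R$, $J=Q+R-I$, and
\[
M(Q,R)=\begin{pmatrix}W_+&-J\\J&W_-\end{pmatrix}.
\]
Then $2^N\Tr\rho_Q\rho_R=\det M(Q,R)\ge\det W_+\det W_-$. If
\begin{equation}\label{sector}
|\langle y,Jx\rangle|\le\kappa\|x\|_{W_+}\|y\|_{W_-}\qquad\text{for all }x,y,
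\end{equation}
then also $\det M(Q,R)\le(1+\kappa^2)^N\det W_+\det W_-$.
\end{lemma}

\begin{proof}
We factor
\[
M(Q,R)=\begin{pmatrix}I&I\\I&-I\end{pmatrix}\begin{pmatrix}Q&\check Q\\\check R&-R\end{pmatrix}.
\]
The first factor has determinant $(-2)^N$. The blocks in the bottom row of the second factor commute, so its determinant is $(-1)^N\det(QR+\check Q\check R)$. By \eqref{overlap}, this proves the identity.

For the inequalities, we may add $\delta I$ to $W_\pm$ and let $\delta\downarrow0$ at the end, so assume $W_\pm>0$. Taking a Schur complement gives
\[
\det M(Q,R)=\det W_+\det W_-\det(I+ZZ^*),\qquad Z=W_-^{-1/2}JW_+^{-1/2},
\]
and \eqref{sector} says that $\|Z\|\le\kappa$.
\end{proof}

The lower bound is a case of the Ostrowski--Taussky inequality. For general $Q,R$, \eqref{sector} need not hold with any $\kappa$. It does hold for scalar Toeplitz matrices, because they are compressions of commuting operators.

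\begin{proof}[Proof of Theorem~\ref{thmFid}]
Let $Q=\T_n(q)$ and $R=\T_n(r)$, so that $W_\pm=\T_n(w_\pm)$ and $J=\T_n(q+r-I)$. For $\ell=1$,
\[
w_+w_--(q+r-1)^2=2q\check q+2r\check r\ge0,
\]
so the Cauchy--Schwarz inequality in $L^2(\mu)$ gives \eqref{sector} with $\kappa=1$. By Lemma~\ref{lemBlock},
\[
2^{-N}D_n(w_+)D_n(w_-)\le\Tr\rho_n\sigma_n\le D_n(w_+)D_n(w_-),
\]
and the first inequality holds for every $\ell$. Comparing the trace norm and the Hilbert--Schmidt norm of $\rho_n^{1/2}\sigma_n^{1/2}$ gives $\Tr\rho_n\sigma_n\le F(\rho_n,\sigma_n)^2\le2^N\Tr\rho_n\sigma_n$.
\end{proof}

Powers of quasi-free states are quasi-free up to normalization. For $0\le s\le1$, let
\[
f_s(x)=\frac{x^s}{x^s+(1-x)^s},\qquad Q_s=f_s(Q),\qquad\check Q_s=I-Q_s=f_s(\check Q).
\]
Since $1\le x^s+(1-x)^s\le2$ on $[0,1]$,
\begin{equation}\label{fs}
\tfrac12Q\le\tfrac12Q^s\le Q_s\le Q^s,
\end{equation}
and likewise for $\check Q$. By \eqref{overlap} and Lemma~\ref{lemBlock},
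\begin{equation}\label{reduction}
\Tr\rho_Q^s\rho_R^t=2^{-N}\det(Q^s+\check Q^s)\det(R^t+\check R^t)\det M(Q_s,R_t).
\end{equation}

\begin{lemma}\label{lemFrac}
Let $\ell=1$, $Q=\T_n(q)$, $R=\T_n(r)$, and $s,t\in[0,1]$. Then
\[
8^{-N}\Delta\le\Tr\rho_n^s\sigma_n^t\le20^N\Delta,\qquad\text{where }\Delta=\det(Q^s+\check R^t)\det(\check Q^s+R^t).
\]
\end{lemma}

\begin{proof}
Let $\widetilde W_+=Q_s+\check R_t$ and $\widetilde W_-=\check Q_s+R_t$ be the diagonal blocks of $M(Q_s,R_t)$. Its lower left block is
\[
\widetilde J=J+(Q_s-Q)+(R_t-R).
\]
The number $f_s(x)$ lies between $x$ and $1/2$, so $|f_s(x)-x|^2\le f_s(x)(1-f_s(x))$. By the spectral theorem,
\[
|\langle y,(Q_s-Q)x\rangle|\le\|x\|_{Q_s}\|y\|_{\check Q_s},\qquad|\langle y,(R_t-R)x\rangle|\le\|x\|_{\check R_t}\|y\|_{R_t},
\]
and the sum of the right-hand sides is at most $\|x\|_{\widetilde W_+}\|y\|_{\widetilde W_-}$. We saw that $J$ obeys \eqref{sector} with $\kappa=1$, and $W_\pm\le2\widetilde W_\pm$ by \eqref{fs}. Thus $\widetilde J,\widetilde W_\pm$ obey \eqref{sector} with $\kappa=3$. Lemma~\ref{lemBlock} and \eqref{fs} give $4^{-N}\Delta\le\det M(Q_s,R_t)\le10^N\Delta$. The other two determinants in \eqref{reduction} lie in $[1,2^N]$.
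\end{proof}

\section{Szeg\H{o} asymptotics and the speed of decay}\label{secSzego}

We begin with standard facts about Toeplitz matrices. Say that a norm-bounded sequence $(Y_n)$ of operators on $\cP_n$ \emph{has symbol} $y\in L^\infty$ if $\|Y_n-\T_n(y)\|_{\mathrm{HS}}^2=o(n^d)$.

\begin{lemma}\label{lemSymbol}
Symbols of sequences are compatible with sums, products, adjoints, and continuous functions of self-adjoint sequences. If $(Y_n)$ has symbol $y$, then $n^{-d}\tr Y_n\to\int\tr y\,d\mu$. Moreover, for bounded $w\ge0$,
\begin{equation}\label{jensen}
\log D_n(w)\ge n^d\int\log\det w\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
If $y'$ is a trigonometric polynomial, then $\T_n(y)\T_n(y')-\T_n(yy')$ has rank $O(n^{d-1})$. Since $\|\T_n(y)\|_{\mathrm{HS}}^2\le n^d\int\|y\|_{\mathrm{HS}}^2\,d\mu$, approximation of $y'$ in $L^2$ proves the claim for products. Continuous functions are handled by uniform polynomial approximation, and traces by the Cauchy--Schwarz inequality. Operator concavity of the logarithm gives $\log\T_n(w+\delta I)\ge\T_n(\log(w+\delta I))$. Taking traces and letting $\delta\downarrow0$ proves \eqref{jensen}.
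\end{proof}

We also recall the weighted versions of the bounds of \cite{A+,NS}; see \cite{ANSV}. Let $u_i,v_j$ be orthonormal eigenbases of $\rho_n,\sigma_n$, with eigenvalues $\lambda_i,\lambda_j'$. On the set of pairs $(i,j)$ with $\lambda_i\lambda'_j\ne0$, define
\[
\pi_n(i,j)=\lambda_j'|\langle u_i,v_j\rangle|^2,\qquad\xi_n(i,j)=\log(\lambda_i/\lambda_j'),
\]
so that $\Tr\rho_n^s\sigma_n^{1-s}=\int e^{s\xi_n}d\pi_n$ for $0<s<1$. For $c\in\bbR$, the quantity $\err_n(c)=\min_T\bigl(\Tr\rho_n(I-T)+e^c\Tr\sigma_nT\bigr)$ obeys
\begin{equation}\label{NS}
\frac12e^c\int\min\bigl(1,e^{\xi_n-c}\bigr)\,d\pi_n\le\err_n(c)\le e^{(1-s)c}\Tr\rho_n^s\sigma_n^{1-s},\qquad0\le s\le1.
\end{equation}
To estimate the left-hand side, we will use the identity
\begin{equation}\label{tilt}
\min(1,e^y)=e^{sy-\varphi_s(y)},\qquad\varphi_s(y)=s\max(y,0)+(1-s)\max(-y,0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmSzego}]
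Fix $0<s<1$ and $t=1-s$, and write $Q=\T_n(q)$, $R=\T_n(r)$. The sequence $Q^sR^t+\check Q^s\check R^t$ has symbol $y=q^sr^t+\check q^s\check r^t$. By \eqref{overlap} and Lemma~\ref{lemSymbol}, for every $\eps>0$,
\[
\limsup_{n\to\infty}n^{-d}\log\Tr\rho_n^s\sigma_n^t\le\int\tr\log(|y|+\eps)\,d\mu .
\]
As $\eps\downarrow0$, the right-hand side decreases to $\psi(s)$.

Assume first that \eqref{szego} holds. As in Lemma~\ref{lemBlock}, $\det y$ is the absolute value of the determinant of
\[
\begin{pmatrix}q^s&\check q^s\\\check r^t&-r^t\end{pmatrix},
\]
a matrix of norm at most $2$. Let $\lambda$ be the least eigenvalue of $w_+=q+\check r$ at a given point, with unit eigenvector $x$. Then $\|q^sx\|^2\le\langle x,q^sx\rangle\le\lambda^s$ and likewise $\|\check r^tx\|^2\le\lambda^t$. Applying the matrix to $(x,0)$ bounds its least singular value by $2\lambda^{\min(s,t)/2}$. Thus,
\[
\det y\le4^\ell(\det w_+)^{\min(s,t)/(2\ell)}.
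\]
Using vectors $(0,x)$ gives the same bound with $w_-$. Since $w_+w_-=I-(q-r)^2$, it follows that $\psi(s)=-\infty$. By the upper bound just proved and \eqref{chernoff}, both limits in \eqref{volume} are $-\infty$.

Assume from now on that \eqref{szego} fails, and let $w=\frac12w_+\oplus\frac12w_-$, so that $\log\det w$ is integrable. The sequence $M_n=M(Q_s,R_t)$ has symbol $m=M(f_s(q),f_t(r))$, and $\Re M_n\ge\T_n(w)$ by \eqref{fs}. By the Fan--Hoffman inequality \cite[Proposition III.5.1]{Bha}, the $j$-th largest singular value of $M_n$ is at least the $j$-th largest eigenvalue of $\T_n(w)$. Since $x\mapsto\log(1+\eps/x)$ is decreasing,
\[
\log\det M_n\ge\tr\log(|M_n|+\eps)-\bigl(\log D_n(w+\eps I)-\log D_n(w)\bigr).
\]
By Lemma~\ref{lemSymbol}, including \eqref{jensen},
\[
\liminf_{n\to\infty}n^{-d}\log\det M_n\ge\int\log\det m\,d\mu-\int\log\det(I+\eps w^{-1})\,d\mu .
\]
The first integral is finite because $\det m\ge\det w$, and the second tends to $0$ as $\eps\downarrow0$. Lemma~\ref{lemSymbol} applies directly to the other two determinants in \eqref{reduction}, and \eqref{reduction} also holds for the $\ell\times\ell$ matrices $q(z),r(z)$. This proves the first limit in \eqref{volume} and shows that $\psi$ is finite.

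The integrand of $\psi$ equals $\log\Tr\rho_{q(z)}^s\rho_{r(z)}^{1-s}$, so it is smooth and convex in $s$ for a.e.\ $z$. By monotone convergence of difference quotients, $\psi$ is convex and differentiable on $(0,1)$. The exponential Chebyshev inequality then shows that $n^{-d}\xi_n\to\psi'(s)$ in probability under the normalized measures proportional to $e^{s\xi_n}d\pi_n$. By \eqref{NS} with $c=0$ and \eqref{tilt},
\[
\liminf_{n\to\infty}n^{-d}\log\err_n\ge\psi(s)-\varphi_s(\psi'(s)).
\]
If $\psi'$ has a zero, we take $s$ to be that zero. If $\psi'>0$ on $(0,1)$, we let $s\downarrow0$, noting that $\varphi_s(\psi'(s))\le s\psi'(1/2)$ for $s\le1/2$. If $\psi'<0$, we let $s\uparrow1$. In each case the lower limit is at least $\inf\psi$, which is finite by convexity. The matching upper bound is \eqref{chernoff}.

Finally, for two distinct Fermi seas, $|q-r|=1$ on a set of positive measure, so \eqref{szego} holds.
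\end{proof}

The bound on the speed comes from a familiar Remez-type estimate.

\begin{lemma}\label{lemRemez}
If $\ell=1$ and $w\ge0$ is bounded and not a.e.\ zero, then $\T_n(w)\ge e^{-Cn}I$ for some $C$ and all $n$.
\end{lemma}

\begin{proof}
It suffices to consider the indicator function of a set $E$ with $\mu(E)>0$. Let $f\in\cP_n$ have norm $1$. By Mahler's inequality \cite{Mah}, the sum of the absolute values of the coefficients of $f$ is at most $2^{d(n-1)}\exp\int\log|f|\,d\mu$. Applying Jensen's inequality on $E$ and on its complement, we get
\[
-2d(n-1)\log2\le\int\log|f|^2d\mu\le\mu(E)\log\int_E|f|^2d\mu+\log2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corSpeed}]
(a) Neither $w_+$ nor $w_-$ is a.e.\ zero, so this follows from \eqref{FvdG}, Theorem~\ref{thmFid} and Lemma~\ref{lemRemez}.

(b) Suppose that $w_+$ vanishes a.e.\ near $\zeta\in\bbT^d$; the case of $w_-$ is the same. The polynomial $g(z)=\prod_j(1+\bar\zeta_jz_j)/2$ obeys $|g|\le\theta<1$ on $K_{w_+}$. Fix $\theta<\theta_1<1$ and apply Lemma~\ref{lemRemez} to the set where $|g|\ge\theta_1$. For $0<\delta<1/2$, every $f$ in the subspace $g^{\lfloor n/2\rfloor}\cP_{\lfloor\delta n\rfloor}$ of $\cP_n$ obeys
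\[
\langle f,\T_n(w_+)f\rangle\le2(\theta/\theta_1)^{2\lfloor n/2\rfloor}e^{C\delta n}\|f\|^2 .
\]
For small $\delta$ and large $n$, it follows that $\T_n(w_+)$ has at least $\lfloor\delta n\rfloor^d$ eigenvalues below $e^{-cn}$, with $c>0$. All eigenvalues of $\T_n(w_\pm)$ are at most $2$, so Theorem~\ref{thmFid} and \eqref{FvdG} give the claim.

(c) By the same two results, $\log\err_n=o(n^2)$ if and only if $\log D_n(w_\pm)=o(n^2)$ for both signs. For each sign, $D_n=\prod_{j<n}\|\Phi_j\|^2$, where $\Phi_j$ are the monic orthogonal polynomials, and the norms $\|\Phi_j\|$ are nonincreasing. Hence $\log D_n=o(n^2)$ if and only if $\|\Phi_n\|^{1/n}\to1$. Since $\limsup\|\Phi_n\|^{1/n}$ is at most the capacity of the support \cite{ST}, and proper closed subsets of $\bbT$ have capacity less than $1$, this is the stated condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propTwo}]
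Given a function $f$ on $\bbT$ with $|f|\le1$, let $q$ be the projection onto the vector $(1,\bar f)$. For scalar polynomials $x,y$ of degree less than $n$, the quadratic forms of $\T_n(q)$ and $\T_n(\check q)$ at $(x,y)$ are
\[
\int\frac{|x+fy|^2}{1+|f|^2}\,d\mu\qquad\text{and}\qquad\int\frac{|y-\bar fx|^2}{1+|f|^2}\,d\mu .
\]
The antiunitary map $(x,y)\mapsto z^{n-1}(\bar y,-\bar x)$ exchanges them, so the two matrices have the same eigenvalues.

(a) Let $f=\sum_{j\ge1}c_jz^j$ with $0<c_j\le1/(2\cdot j!)$ and $2\sum_{j\ge n}c_j^2\le\eps_n$ for all $n$. Since $f$ is entire and not rational, $\T_n(q)$ and $\T_n(\check q)$ are invertible. Thus $\rho_n,\sigma_n$ are invertible and $\err_n>0$. Let $v$ be the unit vector proportional to $(-\sum_{j<n}c_jz^j,1)$. For the test which asks whether the mode $v$ is empty, both error probabilities are equal to $\langle v,\T_n(q)v\rangle\le\sum_{j\ge n}c_j^2$.

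(b) Let $f=\sum_{j\ge1}4^{-j}z^{2^j}$, which is Lipschitz, and choose $j$ with $2n\le2^j<4n$. The Fourier coefficients of $x+fy$ in $[2^j,2^j+n)$ are exactly those of $4^{-j}z^{2^j}y$. Hence $\|y\|\le16n^2\|x+fy\|$, and also $\|x\|\le\|x+fy\|+\|y\|$. Therefore $\T_n(w_\pm)\ge cn^{-4}I$ with $c>0$. The claim follows from \eqref{FvdG} and the lower bound in Theorem~\ref{thmFid}.
\end{proof}

\section{Regularity and fractional powers of Toeplitz matrices}\label{secReg}

From now on, $\ell=1$ and $n\ge2$. We identify $\cP_n$ with the sections of the $(n-1)$-th power of the line bundle $\mathcal O(1,\dots,1)$ on $X$. Then $\cW$ and $\cL$ correspond to continuous and psh weights on this bundle, and we can use the following known results.

First, every psh weight is a decreasing limit of smooth psh weights \cite{BK}. By Dini's argument, this implies that $P\phi\in\cL\cap\cW$ for $\phi\in\cW$. It also implies that $V_K\in\cW$ whenever the upper regularization $V_K^*$ belongs to $\cL$ and vanishes on $K$.

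Second, let $Y=\bbC^d$ and $\phi\in\cW$, or $Y=\bbT^d$ and $\phi\in C(\bbT^d)$. Let $P_Y\phi$ be the upper regularization of $\sup\{u\in\cL:u\le\phi\text{ on }Y\}$. For positive operators $H_n$ on $\cP_n$, write $H_n\sim(Y,\phi)$ if, uniformly in $f\in\cP_n$,
\[
\langle f,H_nf\rangle=e^{o(n)}\sup_Y|f|^2e^{-2(n-1)\phi}.
\]
Such operators exist by John's theorem. We write $H_n\sim\phi$ when $Y=\bbC^d$. Since $I\sim h$ and $\cE(h)=0$, Theorems A and B of Berman--Boucksom \cite{BB} state that
\begin{equation}\label{BBA}
H_n\sim(Y,\phi)\quad\implies\quad\lim_{n\to\infty}n^{-d-1}\log\det H_n=-2\cE(P_Y\phi),
\end{equation}
and that for $\omega,\chi\in C(\bbT^d)$,
\begin{equation}\label{BBB}
\frac d{dx}\Big|_{x=0}\cE\bigl(P_{\bbT^d}(\omega+x\chi)\bigr)=\int\chi\,\MA(P_{\bbT^d}\omega).
\end{equation}
(Here $\cE$ and $\MA$ are defined by the same formulas for all $u\in\cL$ with $u-h$ bounded.)

Third, if $u_s-h$ is jointly continuous on $[0,1]\times X$ and $(\zeta,z)\mapsto u_{\Re\zeta}(z)$ is psh for $0<\Re\zeta<1$, then $s\mapsto\cE(u_s)$ is convex \cite[Section 6]{BBGZ}.

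By the definition of $V_K$, every $f\in\cP_n$ obeys $|f|\le e^{(n-1)V_K}\sup_K|f|$. Therefore,
\begin{equation}\label{regsim}
w\text{ regular}\quad\implies\quad\T_n(w)\sim V_{K_w}.
\end{equation}
The following criterion, which goes back to Ple\'sniak \cite{Ple}, supplies examples. By the curve selection lemma, it applies to nonempty sets $\{\varepsilon<0\}$ and $\{\varepsilon>0\}$ with $\varepsilon$ real analytic.

\begin{lemma}\label{lemExamples}
Let $E\subset\bbT^d$ be open and nonempty. Assume that every point of $\overline E$ is $\gamma(0)$ for some real analytic $\gamma:(-1,1)\to\bbT^d$ with $\gamma((0,1))\subset E$. Then the indicator function of $E$ is regular.
\end{lemma}

\begin{proof}
Let $K=\overline E$. If $u$ is psh and $u\le c$ on $E$, then $u\le c$ on $K$, because $u\circ\gamma$ extends subharmonically near $0$ and a segment is not thin at its endpoint. Let $B\subset E$ be any product of nondegenerate closed arcs. Applying the one-variable theory in each variable shows that $V_B$ is a sum of Green functions and that the indicator function of $B$ is regular. Since $V_K^*\le V_B$, the function $V_K^*$ vanishes on $E$, hence on $K$. Thus $V_K\in\cW$.

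If the Bernstein--Markov inequality fails, there are $\delta>0$ and a subsequence $f_n\in\cP_n$ with $\sup_K|f_n|=1$ and $\int_E|f_n|^2d\mu\le e^{-2\delta(n-1)}$. Let $u$ be the upper regularization of $\limsup\frac1{n-1}\log|f_n|$. For every $B$ as above, $u\le V_B-\delta$. Thus $u\le-\delta$ on $E$, hence on $K$. By Hartogs' lemma, this contradicts $\sup_K|f_n|=1$.
\end{proof}

Let $V_K\in\cW$. The functions $V_{K,\tau}\in\cL\cap\cW$ are $1$-Lipschitz in $\tau$, and they equal $V_K$ for $\tau\ge\max_{\bbT^d}V_K$. The supremum in \eqref{geodesic} can therefore be taken over a compact interval. It follows that $U_{K,s}-h$ is jointly continuous and that $U_{K,\Re\zeta}(z)$ is psh in $(\zeta,z)$. Since $U_{K,0}=h$ and $U_{K,1}=V_K$, convexity of the energy gives
\begin{equation}\label{convex}
\cE(U_{K,s})\le s\,\cE(V_K).
\end{equation}

\begin{lemma}\label{lemPower}
Let $0\le w\le1$ be regular, $K=K_w$, and $s\in[0,1]$. There exist $H_n\sim U_{K,s}$ such that
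\[
H_n\le\T_n(w)^s,\qquad\log\det\T_n(w)^s-\log\det H_n=o(n^{d+1}).
\]
\end{lemma}

\begin{proof}
Let $f_j$ be an orthonormal eigenbasis of $\T_n(w)$, with eigenvalues $\lambda_j=e^{-2(n-1)\tau_j}$, $\tau_j\ge0$. By \eqref{regsim} and $I\sim h$, there are constants $C_n=e^{o(n)}$ such that on $\bbC^d$,
\[
\frac1{n-1}\log\frac{|f_j|}{C_n}+\tau_j\le\min(V_K,h+\tau_j).
\]
The left-hand side belongs to $\cL$, so it is at most $V_{K,\tau_j}\le U_{K,s}+(1-s)\tau_j$. In other words, $|f_j|\le C_n\lambda_j^{s/2}e^{(n-1)U_{K,s}}$. Expanding $f\in\cP_n$ in this basis and using the Cauchy--Schwarz inequality, we obtain
\[
\sup_{\bbC^d}|f|^2e^{-2(n-1)U_{K,s}}\le NC_n^2\,\langle f,\T_n(w)^sf\rangle .
\]
Thus any sequence $H_n\sim U_{K,s}$, multiplied by suitable constants $e^{o(n)}$, obeys $H_n\le\T_n(w)^s$. The difference of the logarithms of the determinants is then nonnegative. By \eqref{BBA} and \eqref{regsim}, after division by $n^{d+1}$ it converges to $2\cE(U_{K,s})-2s\cE(V_K)$, which is nonpositive by \eqref{convex}.
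\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRenyi}]
Let $A_n=\T_n(q)^s$ and $B_n=\T_n(\check r)^t$. Choose $H_n\le A_n$ and $H_n'\le B_n$ by Lemma~\ref{lemPower}. Since
\[
\frac{\det(A_n+B_n)}{\det A_n\det B_n}=\det(A_n^{-1}+B_n^{-1})\le\det(H_n^{-1}+H_n'^{-1})=\frac{\det(H_n+H_n')}{\det H_n\det H_n'},
\]
we have
\[
1\le\frac{\det(A_n+B_n)}{\det(H_n+H_n')}\le\frac{\det A_n\det B_n}{\det H_n\det H_n'}=e^{o(n^{d+1})}.
\]
Directly from the definition, $H_n+H_n'\sim\min(U_{K_q,s},U_{K_{\check r},t})$. By \eqref{BBA}, $n^{-d-1}\log\det(A_n+B_n)$ converges to the first term of $\Psi_{q,r}(s,t)$. The same argument applied to $\check q,r$ gives the second term, and Lemma~\ref{lemFrac} completes the proof.
\end{proof}

\section{Error exponents}\label{secExp}

The Chernoff bound will turn out to be sharp at each finite $n$, up to a factor $\exp O(n^{1+d/2})$. This follows from the next two lemmas.

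\begin{lemma}\label{lemTilt}
Let $\pi$ be a nonzero positive measure on a finite set, $\xi$ a real function on that set, and $g(s)=\log\int e^{s\xi}d\pi$. If $g''\le\Gamma^2$ on $[0,1]$, with $\Gamma\ge0$, then
\[
\min_{[0,1]}g-\Gamma\le\log\int\min(1,e^\xi)\,d\pi\le\min_{[0,1]}g .
\]
\end{lemma}

\begin{proof}
The upper bound is immediate from \eqref{tilt}. Let $s$ be a minimum point of $g$ on $[0,1]$. Then $\varphi_s(g'(s))=0$, also when $s$ is an endpoint. Under the probability measure $e^{s\xi-g(s)}d\pi$, the function $\xi$ has mean $g'(s)$ and variance $g''(s)$. Since $\varphi_s$ is $1$-Lipschitz, the mean of $\varphi_s(\xi)$ is at most $\Gamma$. The lower bound follows from \eqref{tilt} and Jensen's inequality.
\end{proof}

\begin{lemma}\label{lemVar}
Let $0<Q,R<I$ on $\bbC^N$, $A=Q\check Q^{-1}$, and $B=R\check R^{-1}$. If $\|\log A\|,\|\log B\|\le L$, then the functions
\[
s\mapsto\log\Tr\rho_Q^s\rho_R^{1-s},\qquad t\mapsto\log\Tr\rho_Q\rho_R^{-t}
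\]
have second derivatives at most $NL^2$. For the second function, it suffices to assume $\|\log B\|\le L$ and $0\le Q\le I$.
\end{lemma}

\begin{proof}
By \eqref{overlap}, $\Tr\rho_Q^s\rho_R^t=\det\check Q^s\,\det R^t\,\det(A^s+B^{-t})$. Up to an affine function, the two functions are therefore $\log\det Y$ with $Y=A^s+B^{s-1}$ and $Y=A+B^t$, respectively. In both cases $Y''\le L^2Y$, so
\[
(\log\det Y)''=\tr Y^{-1}Y''-\tr\bigl(Y^{-1/2}Y'Y^{-1/2}\bigr)^2\le NL^2 .
\]
In the second case the bound does not involve $A$, and it extends to $0\le Q\le I$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExp}]
Write $v=n^{d+1}$, $Q=\T_n(q)$, $R=\T_n(r)$, and $\Psi(s)=\Psi_{q,r}(s,1-s)$. By Lemma~\ref{lemRemez}, Lemma~\ref{lemVar} applies with $L=O(n)$, so that $L\sqrt N=o(v)$. Also, $\|\log\rho_n\|$ and $\|\log\sigma_n\|$ are $O(v)$. Hence the two functions in Lemma~\ref{lemVar}, divided by $v$, are uniformly Lipschitz, and pointwise convergence on $[0,1]$ implies uniform convergence.

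Fix $c\in\bbR$ and apply Lemma~\ref{lemTilt} to $e^{cv}\pi_n$ and $\xi_n-cv$. By \eqref{NS} and Theorem~\ref{thmRenyi},
\begin{equation}\label{weighted}
\lim_{n\to\infty}v^{-1}\log\err_n(cv)=\Lambda(c):=\min_{0\le s\le1}\bigl((1-s)c+\Psi(s)\bigr).
\end{equation}
The case $c=0$ is \eqref{expC}.

Since $\Psi$ is continuous and $\Psi(0)=\Psi(1)=0$, the function $\Lambda$ is concave and nondecreasing, with limits $-\infty$ at $-\infty$ and $0$ at $+\infty$. Thus it is strictly increasing where it is negative, and the equation $\Lambda(c)=-\alpha$ has the unique solution
\[
c=\sup_{0\le s<1}\frac{-\alpha-\Psi(s)}{1-s}.
\]
If $c'<c$, then by \eqref{weighted}, for large $n$ the optimal test for $\err_n(c'v)$ has first error at most $e^{-\alpha v}$ and second error at most $e^{(\Lambda(c')-c'+o(1))v}$. If $c'>c$, then every test with first error at most $e^{-\alpha v}$ has second error at least
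\[
e^{-c'v}\bigl(\err_n(c'v)-e^{-\alpha v}\bigr)=e^{(\Lambda(c')-c'+o(1))v}.
\]
Letting $c'\to c$ shows that the limit in \eqref{expH} is $-\alpha-c$, as claimed.

For \eqref{expS}, let $v_j$ be an orthonormal eigenbasis of $\sigma_n$ with eigenvalues $\lambda_j'$, and let $\pi(j)=\langle v_j,\rho_nv_j\rangle$. The pinching inequality \cite{Hay} says that $\rho_n$ is at most $2^N$ times its diagonal part in this basis. If $\Tr\sigma_nT\le\eps$, then $\langle v_j,Tv_j\rangle\le\min(1,\eps/\lambda_j')$. Conversely, the diagonal test with entries $2^{-N}\min(1,\eps/\lambda'_j)$ obeys $\Tr\sigma_nT\le\eps$. Hence
\[
\Bigl|\log p_n(\eps)-\log\sum_j\pi(j)\min(1,\eps/\lambda_j')\Bigr|\le N\log2 .
\]
By Lemmas~\ref{lemTilt} and \ref{lemVar},
\[
\log p_n(e^{-\alpha v})=\min_{0\le t\le1}\bigl(\log\Tr\rho_n\sigma_n^{-t}-t\alpha v\bigr)+o(v).
\]
By \eqref{overlap}, $\Tr\rho_Q\rho_R^{-t}=\det(R\check R)^{-t}\Tr\rho_Q\rho_{\check R}^t$. Now \eqref{expS} follows from \eqref{BBA}, \eqref{regsim}, and Theorem~\ref{thmRenyi} applied to the pair $q,\check r$.
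\end{proof}

For the Stein exponent, we need to locate the eigenvectors of $\T_n(r)$ with exponentially small eigenvalues. We use the method of Berman--Boucksom--Witt Nystr\"om \cite{BBW}, which differentiates a convergent sequence of convex functions.

\begin{lemma}\label{lemLog}
Let $0\le w\le1$ be regular and $K=K_w$. Then $\eta_K$ has a bounded density with respect to $\mu$, and for every bounded measurable $q$,
\[
\lim_{n\to\infty}n^{-d-1}\tr\bigl(\T_n(q)\log\T_n(w)\bigr)=-\int q\,d\eta_K .
\]
\end{lemma}

\begin{proof}
Fix $\tau>0$, write $\eps=e^{-2(n-1)\tau}$ and $W=\T_n(w)$, and define on $\bbT^d$
\[
b_{n,\tau}(z)=\frac\eps N\sup_{f\in\cP_n\setminus\{0\}}\frac{|f(z)|^2}{\langle f,(W+\eps)f\rangle}.
\]
Expanding in a basis which is orthonormal for $W+\eps$ gives
\begin{equation}\label{bergman}
\tr\bigl(\T_n(q)\,\eps(W+\eps)^{-1}\bigr)=N\int q\,b_{n,\tau}\,d\mu .
\end{equation}
Since $|f(z)|^2\le N\|f\|^2$, we have $0\le b_{n,\tau}\le1$. By the Bernstein--Markov inequality, $b_{n,\tau}\to0$ uniformly on $K$.

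Let $\chi$ be a real continuous function on $\bbT^d$ whose support is disjoint from $K$. For $x\in\bbR$, consider
\[
G_n(x)=\T_n\bigl(w+e^{-2(n-1)(\tau+x\chi)}\bigr).
\]
For any $\phi\in C(\bbT^d)$, we have $\T_n(e^{-2(n-1)\phi})\sim(\bbT^d,\phi)$. Indeed, if $g$ is a trigonometric polynomial with $e^{-\delta}\le ge^\phi\le e^\delta$, then $fg^{n-1}$ has $O(n^d)$ frequencies, so its supremum is at most $O(n^{d/2})$ times its $L^2$ norm, and $\delta>0$ is arbitrary. Thus,
\begin{equation}\label{Gform}
\langle f,G_n(x)f\rangle=e^{o(n)}\max\Bigl(\sup_K|f|^2,\ \sup_{\bbT^d}|f|^2e^{-2(n-1)(\tau+x\chi)}\Bigr).
\end{equation}
On $\bbT^d$, let $\omega=\min(\tau,V_K+C\dist(\cdot,K))$, with $C$ so large that $\omega=\tau$ on $\supp\chi$. Then $\omega+x\chi$ vanishes on $K$ and lies between $\min(V_K,\tau+x\chi)$ and $\tau+x\chi$. Hence \eqref{Gform} says that $G_n(x)\sim(\bbT^d,\omega+x\chi)$. The same properties at $x=0$ show that $P_{\bbT^d}\omega=V_{K,\tau}$.

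By Heine's integral formula for Gram determinants and H\"older's inequality, $\log\det G_n(x)$ is convex in $x$. By \eqref{bergman}, its derivative at $0$ is $-2(n-1)N\int\chi b_{n,\tau}d\mu$. After division by $n^{d+1}$, these convex functions converge by \eqref{BBA}, and the limit is differentiable at $0$ by \eqref{BBB}. Therefore the derivatives converge:
\[
\int\chi\,b_{n,\tau}\,d\mu\to\int\chi\,\MA(V_{K,\tau}).
\]
Together with the behavior on $K$, this identifies every weak-$*$ limit point of $b_{n,\tau}$ in $L^\infty(\mu)$. Thus $b_{n,\tau}\to b_\tau$ in the weak-$*$ sense, where $0\le b_\tau\le1$ and $b_\tau\,d\mu$ is the restriction of $\MA(V_{K,\tau})$ to $\bbT^d\setminus K$.

It remains to integrate in $\tau$. For $0<\lambda\le1$,
\[
2(n-1)\int_0^\infty\frac{\eps}{\lambda+\eps}\,d\tau=\log\Bigl(1+\frac1\lambda\Bigr)\in[-\log\lambda,-\log\lambda+\log2].
\]
By \eqref{bergman},
\[
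-\tr\bigl(\T_n(q)\log W\bigr)=2(n-1)N\int_0^\infty\!\!\int q\,b_{n,\tau}\,d\mu\,d\tau+O(N).
\]
By Lemma~\ref{lemRemez}, there is a constant $C'$ such that $b_{n,\tau}\le\min(1,e^{2(C'-\tau)})$ for all $n\ge2$ and $\tau>0$. This bounds the density of $\eta_K$, and dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStein}]
Let $v=n^{d+1}$, let $\Sigma$ denote the right-hand side of \eqref{stein}, and let $H=-\log\sigma_n$. The mean and variance of $H$ in the state $\rho_n$ are the first two derivatives of $\log\Tr\rho_n\sigma_n^{-t}$ at $t=0$. By \eqref{overlap} and Lemma~\ref{lemLog},
\[
\Tr\rho_nH=-\tr\bigl(\T_n(q)\log\T_n(r)\bigr)-\tr\bigl(\T_n(\check q)\log\T_n(\check r)\bigr)=(\Sigma+o(1))v .
\]
Since $0\le-\Tr\rho_n\log\rho_n\le N\log2$, this proves the statement about relative entropy.

By Lemmas~\ref{lemRemez} and \ref{lemVar}, the variance is $O(n^{d+2})=o(v^2)$. Fix $\delta>0$ and let $\Pi$ be the spectral projection of $H$ for $[(\Sigma-\delta)v,(\Sigma+\delta)v]$. Then $\Tr\rho_n\Pi\to1$ and $\Tr\sigma_n\Pi\le2^Ne^{-(\Sigma-\delta)v}$, which gives the upper bound on $\beta_n(\eps)$. Conversely,
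\[
\sigma_n\ge e^{-(\Sigma+\delta)v}\,\Pi\rho_n\Pi,\qquad\|\rho_n-\Pi\rho_n\Pi\|_1\le2\sqrt{1-\Tr\rho_n\Pi}\to0 .
\]
Thus every test with $\Tr\rho_nT\ge1-\eps$ obeys $\Tr\sigma_nT\ge e^{-(\Sigma+\delta)v}(1-\eps-o(1))$. Since $\delta$ is arbitrary, \eqref{stein} follows.
\end{proof}

\section{Proof of Theorem \ref{thmXX}}\label{secXX}

We now take $d=1$ and compute $\eta_K$ for an arc.

\begin{lemma}\label{lemArc}
Let $0<a<\pi$ and $K=\{e^{ik}:|k|\le a\}$. The density of $\eta_K$ with respect to $dk/2\pi$ is even in $k$, and for $a<k<\pi$ it equals
\[
\frac\pi4\int_a^k\frac{\cos\theta-\cos k}{\sqrt{(\cos a-\cos\theta)(\cos a-\cos k)}}\,d\theta .
\]
\end{lemma}

\begin{proof}
For $a<c\le\pi$, let
\[
\Theta(z)=\sqrt{\frac{z^2-2z\cos c+1}{z^2-2z\cos a+1}},\qquad|z|>1,\qquad\Theta(\infty)=1 .
\]
The function $\Theta^2$ is a M\"obius transform of $z+1/z$. It takes negative values only on the gaps $\{e^{ik}:a<|k|<c\}$, so $\Re\Theta>0$ for $|z|>1$. The boundary values of $\Theta$ are imaginary on the gaps and positive on the rest of the circle, apart from the endpoints, where its singularities are at most inverse square roots. Hence $\Theta(z)=\int\frac{z+\zeta}{z-\zeta}\,d\nu_c(\zeta)$ for the probability measure
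\[
d\nu_c=\sqrt{\frac{\cos c-\cos k}{\cos a-\cos k}}\ \frac{dk}{2\pi}\qquad\text{on }\{|k|\le a\}\cup\{c\le|k|\le\pi\}.
\]
Let $u(z)=\int\log|z-\zeta|\,d\nu_c(\zeta)$, with a constant added so that $u(1)=0$. This function is continuous, and $\frac d{dk}u(e^{ik})=-\frac12\Im\Theta(e^{ik})$. Thus $u$ is constant on each component of $\supp\nu_c$. On $(a,c)$, the derivative has constant sign and is unbounded as $k\downarrow a$. It equals $\frac12\int\cot\frac{k-\theta}2\,d\nu_c(e^{i\theta})$, which is bounded below near $a$, so the sign is positive. It follows that $u=0$ on $K$, that $u=\tau(c)$ for $c\le|k|\le\pi$, and that $u\le\tau(c)$ on $\bbT$, where
\[
\tau(c)=\frac12\int_a^c\sqrt{\frac{\cos\theta-\cos c}{\cos a-\cos\theta}}\,d\theta .
\]
Consequently $u\le V_{K,\tau(c)}$, with equality on $\supp\nu_c$. By the maximum principle, $u=V_{K,\tau(c)}$, so $\MA(V_{K,\tau(c)})=\nu_c$.

The function $\tau(c)$ increases from $0$, and
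\[
\tau'(c)=\frac{\sin c}4\int_a^c\frac{d\theta}{\sqrt{(\cos\theta-\cos c)(\cos a-\cos\theta)}} .
\]
Since $\nu_\pi$ is the equilibrium measure of $K$, we have $V_{K,\tau}=V_K$ for $\tau\ge\tau(\pi)$, and these $\tau$ do not contribute to $\eta_K$. The density of $\eta_K$ at $k\in(a,\pi)$ is therefore
\[
2\int_a^k\sqrt{\frac{\cos c-\cos k}{\cos a-\cos k}}\ \tau'(c)\,dc .
\]
The claim follows from Fubini's theorem and the identity
\[
\int_\theta^k\sqrt{\frac{\cos c-\cos k}{\cos\theta-\cos c}}\,\sin c\,dc=\frac\pi2(\cos\theta-\cos k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmXX}]
Here $1\le w_+\le2$, and $w_-$ is a.e.\ equal to the indicator function of $\bbT\setminus\{e^{ik}:a<|k|<b\}$. The functions $w_-,q,\check q,r,\check r$ are regular by Lemma~\ref{lemExamples}. By \eqref{BBA} and \eqref{regsim}, $n^{-2}\log D_n(w_-)\to-\gamma$, so Theorem~\ref{thmFid} gives the asymptotics of the fidelity. The limit of $-n^{-2}\log\err_n$ exists by Theorem~\ref{thmExp}, and it lies in $[\gamma/2,\gamma]$ by \eqref{FvdG}.

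Finally, $\check q$ vanishes outside $K_{\check r}$, so Theorem~\ref{thmStein} gives
\[
\lim_{n\to\infty}n^{-2}S(\rho_n\|\sigma_n)=\eta_{K_r}\bigl(\{e^{ik}:a<|k|<b\}\bigr).
\]
By Lemma~\ref{lemArc}, this is \eqref{XXentropy}.
\end{proof}

\end{document}
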